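\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathcal V}
\newcommand{\Az}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\newcommand{\trd}{\tr_{\mathrm{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\charr}{char}

\begin{document}
\title[Discriminant ideals beyond their zero sets]{Discriminant ideals of PI algebras beyond their zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

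\begin{abstract}
Brown and Yakimov showed that the discriminant ideal $D_\ell$ and the modified discriminant ideal $MD_\ell$ of a suitable prime affine PI algebra have the same zero set, and computed it from the irreducible representations. We prove that $4\cdot\ell!\cdot MD_\ell\subseteq D_\ell$ for every ring with trace, and determine all characteristics, PI degrees and levels $\ell$ for which the two ideals must be equal. We extend the description of the Azumaya locus to all prime PI rings, and show that no assumption on the trace is needed exactly when the characteristic does not divide the PI degree. The restriction on the characteristic at the lower levels is removed by means of resultants. Finally, we find the optimal lower bounds for the order of vanishing of every discriminant ideal at a point of given representation type, both for smooth points of the center and for arbitrary ones.
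\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $R$ be a ring with a central subring $C$ and a \emph{trace} $\tr:R\to C$, that is, a $C$-linear map with $\tr(ab)=\tr(ba)$. For $y,y'\in R^\ell$ put
\[
d(y,y')=\det[\tr(y_iy'_j)]_{i,j=1}^\ell,\qquad d(y)=d(y,y).
\]
The elements $d(y)$ generate the \emph{discriminant ideal} $D_\ell(R/C,\tr)$ of \cite{Re}. The elements $d(y,y')$ generate the \emph{modified discriminant ideal} $MD_\ell(R/C,\tr)$ of \cite{CPWZ}, which contains it.

Now let $R$ be a prime PI ring of PI degree $n$, with center $Z$. Its \emph{Azumaya locus} $\Az(R)$ consists of those $\pp\in\Spec Z$ for which $R_\pp$ is Azumaya over $Z_\pp$. Let $\Omega$ be an algebraic closure of the residue field of $\pp$, and let $\Irr_\pp(R)$ be the set of isomorphism classes of simple modules of $R(\pp)=R\otimes_Z\Omega$. When $R$ is a finite $Z$-module, set
\[
\Sd(\pp)=\sum_{V\in\Irr_\pp(R)}(\dim V)^2 .
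\]
Following \cite{BY}, we call a trace $R\to Z$ \emph{almost representation theoretic at $\pp$} if the functional it induces on $R(\pp)$ is a linear combination of irreducible characters.

The Main Theorem of Brown and Yakimov \cite{BY} is proved under the following hypothesis.
\begin{quote}
\textbf{(H)} $R$ is a prime affine algebra over an algebraically closed field $\KK$, it is a finite $Z$-module, and it equals its trace ring $T(R)$.
\end{quote}
For traces which are everywhere almost representation theoretic, it states that $D_\ell$ and $MD_\ell$ have the same zero set, and computes that set. For the reduced trace the answer is the complement of $\Az(R)$ when $\ell=n^2$. It is $\{\Sd<\ell\}$ for every $\ell$, provided that $\charr\KK\notin[1,n]$.

Our aim is to pass from the zero sets to the ideals themselves, and to decide which of the hypotheses are needed.

\subsection{Results}
The reduced trace $\trd$ of a prime PI ring takes values in the fraction field $Q$ of $Z$. We write $D_\ell(R)$ and $MD_\ell(R)$ for the $Z$-submodules of $Q$ spanned by the corresponding determinants. If $R=T(R)$, these are the usual ideals of $Z$. If moreover $R$ is finite over $Z$, each $V\in\Irr_\pp(R)$ has a multiplicity $k(V)\geq1$, with $\sum k(V)\dim V=n$; see \S\ref{ss-rep}. In that case we also define, in \S\ref{ss-res}, an explicit \emph{resultant ideal} $RD_\ell(R)\supseteq MD_\ell(R)$.

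\begin{main}
Let $\ell$ be a positive integer.

\textup{(a)} For every ring with trace $\tr:R\to C$,
\[
4\cdot\ell!\cdot MD_\ell(R/C,\tr)\subseteq D_\ell(R/C,\tr).
\]
Thus the two ideals are equal if $2\cdot\ell!$ is a unit of $C$. If $2$ is a unit, they have the same integral closure.

\textup{(b)} For every prime PI ring $R$ of PI degree $n$,
\[
\VV(D_{n^2}(R)\cap Z)=\VV(MD_{n^2}(R)\cap Z)=\Spec Z\setminus\Az(R).
\]

In the remaining parts, $R$ is prime of PI degree $n$ and finite over $Z$.

\textup{(c)} Let $\tr:R\to Z$ be any trace. If $n$ is a unit of $Z$, then $\tr$ is almost representation theoretic at every prime, and
\[
\VV(D_{n^2}(R/Z,\tr))=\VV(MD_{n^2}(R/Z,\tr))=\big(\Spec Z\setminus\Az(R)\big)\cup\VV(\tr(1)).
\]
If $n!$ is a unit, then
\[
\VV(D_\ell(R/Z,\tr))=\VV(MD_\ell(R/Z,\tr))=\{\pp\mid\Sd(\pp)<\ell\}\cup\VV(\tr(1)).
\]

\textup{(d)} If $R=T(R)$, then in every characteristic
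\[
\VV(RD_\ell(R))=\{\pp\mid\Sd(\pp)<\ell\}.
\]
Moreover, $RD_\ell(R)=MD_\ell(R)$ whenever $n!$ is a unit.

\textup{(e)} Assume \textup{(H)}, and let $\mm$ be a maximal ideal of $Z$. With sums over $V\in\Irr_\mm(R)$, put
\begin{equation}\label{ru}
r=\sum_{k(V)\neq0\text{ in }\KK}(\dim V)^2,\qquad r'=r+\sum_V(k(V)-2)(\dim V)^2 .
\end{equation}
Then $MD_\ell(R)\subseteq\mm^{(\ell-r)_+}$. If $Z_\mm$ is regular, then
\[
MD_\ell(R)\subseteq\mm^{\nu_\ell},\qquad\text{where}\quad \nu_\ell=(\ell-r)_++(\ell-n^2+r')_+ .
\]
\end{main}

Here $x_+=\max(x,0)$. We call the list of pairs $(k(V),\dim V)$ the \emph{type} of $\mm$. The second theorem shows that the characteristic ranges and the exponents above cannot be improved.

\begin{theorem}\label{sharp}
Let $\KK$ be algebraically closed of characteristic $p\geq0$, and let $n\geq 1$. In \textup{(i)--(iv)}, $R$ denotes a $\KK$-algebra of PI degree $n$ satisfying \textup{(H)}.
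\begin{enumerate}
\item[(i)] Let $1\leq\ell\leq n^2$. There exists $R$ with $D_\ell(R)\neq MD_\ell(R)$ if and only if $0<p\leq\ell$, or $p=2$, $\ell=1$ and $n$ is even. Its center can be taken to be a polynomial algebra.
\item[(ii)] If $p$ divides $n$, there exist a non-Azumaya $R$ and a trace with $D_{n^2}(R/Z,\tr)=Z$.
\item[(iii)] Let $(k_1,m_1),\dots,(k_s,m_s)$ be pairs of positive integers with $\sum k_im_i=n$. There exist $R$ and a point $\mm$ of this type with $MD_\ell(R)\not\subseteq\mm^{(\ell-r)_++1}$ for all $\ell\leq n^2$. There also exist $R$ and a smooth point $\mm$ of this type with $MD_\ell(R)\not\subseteq\mm^{\nu_\ell+1}$ for all $\ell\leq n^2$.
\item[(iv)] If $0<p\leq n$, then $\VV(MD_\ell(R))\neq\{\Sd<\ell\}$ for some $R$ and $\ell$.
\item[(v)] If the condition $R=T(R)$ is dropped from \textup{(H)}, the set $\{\Sd<\ell\}$ need not be closed.
\end{enumerate}
\end{theorem}

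\subsection{Outline of the proof of part (a)}
The proof has two steps. The first applies to any symmetric bilinear form. By polarizing a Gram determinant and then alternating, we show that $\ell!\,d(y,y')\in D_\ell$ whenever $y$ and $y'$ share an entry. Hence $\ell!\,d(y,y')$ is, modulo $D_\ell$, an alternating function of all $2\ell$ arguments.

The second step uses the multiplication of $R$. Associativity of the trace form allows a Jordan multiplication to be moved from any argument of this function to any other. At the cost of a factor $4$, two arguments can thus be made equal to $1$, and the function vanishes.

\subsection{Earlier work}
Equality of $D_\ell$ and $MD_\ell$ is proved in \cite[\S2.3]{BY} when $R$ is free, or projective over a domain, of rank exactly $\ell$. The later papers \cite{BY2,CGWZ,MWY} keep the two families of ideals distinct, and \cite{BY2,MWY} compare them through their zero sets. In characteristic $0$ the equality can also be deduced from a classical fact: the minors of a given size of a generic symmetric matrix span an irreducible representation of the general linear group \cite{Ab}. The point of part (a) and Theorem \ref{sharp}(i) is the exact range of validity.

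Chenevier \cite[\S2]{Ch} detects absolute irreducibility by Gram determinants of size $n^2$ over any base ring. In his setting the characteristic coefficients lie in the base by definition, and this is the assumption removed in part (b). For that part we use Razmyslov's method of absorbing traces into alternating polynomials \cite{Ra}. The multiplicities $k(V)$ go back to Braun \cite{B}. Part (e) is an analog of Dedekind's lower bound for the exponent of a prime in the discriminant of a number field.

\subsection{Notation}
Rings are associative and unital. Zero sets $\VV(-)$ are taken in the prime spectrum, and $J(-)$ denotes the Jacobson radical. For a prime PI ring $R$, the letters $Z,Q,n$ keep the meanings above. We put $A=R\otimes_ZQ$, which is central simple of degree $n$ over $Q$ by Posner's theorem.

\section{Basic definitions}

\subsection{Trace maps}\label{ss-tr}
Let $R$ be a prime PI ring. Write the reduced characteristic polynomial of $a\in A$ as $\sum_{i=0}^n(-1)^ic_i(a)X^{n-i}$, and use the same notation for matrices. Thus $c_1=\trd$, and $R=T(R)$ means that $c_i(R)\subseteq Z$ for all $i$. We shall use Amitsur's formula \cite{Am} in the following form: for central indeterminates $t_j$, the element $c_i(\sum t_jv_j)$ is a universal integer polynomial in the $t_j$ and the characteristic coefficients of words in the $v_j$.

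The commutators span a hyperplane of $A$. Hence every trace $\tr:R\to Z$ satisfies
\begin{equation}\label{q}
\tr=q\,\trd\quad\text{for some }q\in Q,\qquad\text{and then}\quad \tr(1)=nq .
\end{equation}

\subsection{The representation attached to a prime}\label{ss-rep}
Under (H), the next result is contained in \cite[Proposition 4]{B} and \cite[\S3.5]{BY}. We need it without (H), and prove it by the standard method of reducing a lattice.

\begin{proposition}\label{rep}
Let $R$ be prime and finite over $Z$, and let $\pp\in\Spec Z$.

\textup{(a)} There are a valuation ring $\OO\supseteq Z_\pp$ of $\overline Q$, a homomorphism $\pi:\OO\to\Omega$ extending $Z_\pp\to\Omega$, and a representation $\rho:R(\pp)\to M_n(\Omega)$, such that $c_i(a)\in\OO$ and $\pi(c_i(a))=c_i(\rho(a))$ for all $a\in R$. The same holds, coefficientwise, for polynomials $a$ over $R$ in central indeterminates.

\textup{(b)} Let $k(V)$ be the multiplicity of $V\in\Irr_\pp(R)$ as a composition factor of $\rho$. If $c_i(R)\subseteq Z_\pp$ for all $i$, then every $k(V)$ is positive. In this case any representation in which the elements of $R$ have the same characteristic polynomials as in $\rho$ has the same multiplicities.
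\end{proposition}

\begin{proof}
(a) A maximal extension of $Z_\pp\to\Omega$ to a subring of $\overline Q$ is defined on a valuation ring $\OO$ \cite[Theorem 5.21]{AM}. Embed $R$ in $A\otimes_Q\overline Q\cong M_n(\overline Q)$. The $\OO$-module $R\OO^n\subseteq\overline Q^{\,n}$ is finitely generated, torsion-free and $R$-stable. It is therefore free of rank $n$, and after conjugation $R\subseteq M_n(\OO)$. Applying $\pi$ to the entries gives $\rho$.

(b) Let $v_1,\dots,v_g$ generate $R$ over $Z$. By Amitsur's formula, the Cayley--Hamilton identity for $\sum t_jv_j$ is an identity in $R_\pp[t_1,\dots,t_g]$ with coefficients in $Z_\pp[t_1,\dots,t_g]$. Specializing it, we see that each $b\in R(\pp)$ is a root of the characteristic polynomial of $\rho(b)$. So the common annihilator of the composition factors of $\rho$ is a nil ideal, and every simple module occurs. The last claim follows from Amitsur's formula and the Brauer--Nesbitt theorem, which says that characteristic polynomials determine a semisimple representation.
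\end{proof}

\subsection{Unit discriminants}

\begin{lemma}\label{unit}
Let $C\subseteq Q$ and $S\subseteq A$ be subrings with $C\subseteq S$. Let $\tr:A\to Q$ be a trace with $\tr(S)\subseteq C$. Suppose that $d(y,y')$ is a unit of $C$ for some $y,y'\in S^{n^2}$. Then $y$ is a $C$-basis of $S$. If $\tr=\trd$, then $S$ is Azumaya over $C$.
\end{lemma}

\begin{proof}
The tuple $y$ is a $Q$-basis of $A$. Its dual basis $y^*$ for the trace form lies in the $C$-span of $y'$, hence in $S$. The formula $a=\sum\tr(ay_i^*)y_i$ gives the first claim.

For the reduced trace we have $\sum_iy_iay_i^*=\trd(a)$, as one checks on matrix units after splitting $A$. Thus the maps $a\mapsto\trd(ay_j^*)y_l$, which span $\End_C(S)$, lie in the image of $S\otimes_CS^{\mathrm{op}}\to\End_C(S)$. This is then a surjection of free modules of equal rank, hence an isomorphism.
\end{proof}

\subsection{Resultant ideals}\label{ss-res}
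The resultant $\Res(f_1,\dots,f_\ell)$ of $\ell$ forms of prescribed positive degrees in $t_1,\dots,t_\ell$ is an integer polynomial in their coefficients. Over an algebraically closed field it vanishes exactly when the forms have a common nontrivial zero. For linear forms it is the determinant. See \cite{Jo}.

Let $R=T(R)$ be prime and finite over $Z$, and let $x$ be a central indeterminate. For $y,y'\in R[x]^\ell$ and $1\leq i_1,\dots,i_\ell\leq n$, put $y(t)=\sum_at_ay_a$ and form
\begin{equation}\label{res}
\Res\big(c_{i_1}(y(t)y'_1),\dots,c_{i_\ell}(y(t)y'_\ell)\big).
\end{equation}
By Amitsur's formula this lies in $Z[x]$. We define $RD_\ell(R)$ to be the ideal of $Z$ generated by the coefficients of all the polynomials \eqref{res}. The variable $x$ serves only to accommodate finite residue fields. Taking all $i_j=1$ shows that $MD_\ell(R)\subseteq RD_\ell(R)$.

\section{Proof of the main result}

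\subsection{Polarization of Gram determinants}
Let $B$ be a symmetric bilinear form on a module over a commutative ring. Define $d(y,y')=\det[B(y_i,y'_j)]$ and $d(y)=d(y,y)$ as before.

\begin{lemma}\label{polar}
If two $\ell$-tuples $v,v'$ have an entry in common, then $\ell!\,d(v,v')$ is an integer linear combination of Gram determinants $d(w)$ of $\ell$-tuples.
\end{lemma}

\begin{proof}
Put $j=\ell-1$. After reordering, $v=(z,y)$ and $v'=(z,y')$ for $j$-tuples $y,y'$. For $I\subseteq[1,j]$, let $(a^I,b^I)$ be the pair of tuples obtained from $(y,y')$ by interchanging $y_i$ and $y'_i$ for all $i\in I$. Set
\[
P(y,y')=\sum_Id(a^I,b^I),\qquad P_z(y,y')=\sum_Id\big((z,a^I),(z,b^I)\big).
\]
Then $P_z$ is the polarization, in each $w_i$, of the Gram determinant of $(z,w_1,\dots,w_j)$. So it is a signed sum of these Gram determinants, with $w_i\in\{y_i,\,y'_i,\,y_i+y'_i\}$.

Let $\mathrm{Alt}$ denote the alternating sum over all permutations of $y_1,\dots,y_j$. We claim that
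\begin{equation}\label{alt}
\mathrm{Alt}\,P(y,y')=(j+1)!\,d(y,y').
\end{equation}
Expand
\[
P=\sum_I\sum_{\sigma\in S_j}\sgn(\sigma)\prod_iB(a^I_i,b^I_{\sigma(i)}).
\]
If $\sigma(I)\neq I$, then $i\notin I$ and $\sigma(i)\in I$ for some $i$. The term then contains the symmetric factor $B(y_i,y_{\sigma(i)})$, and is killed by $\mathrm{Alt}$. If $\sigma(I)=I$, let $\sigma'$ agree with $\sigma^{-1}$ on $I$ and with $\sigma$ elsewhere. The term equals $\sgn(\sigma')\prod_iB(y_i,y'_{\sigma'(i)})$, and $\mathrm{Alt}$ sends it to $d(y,y')$. The number of pairs of the second kind is $\sum_{s=0}^j\binom js s!(j-s)!=(j+1)!$. This proves \eqref{alt}.

It remains to show that $\mathrm{Alt}\,P_z=\ell!\,d(v,v')$. This is a polynomial identity over $\mathbb Z$ in the entries of a symmetric matrix, so we may assume that $B(z,z)$ is invertible. Each minor bordered by $z$ is then $B(z,z)$ times the corresponding minor of the symmetric form
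\[
B'(a,b)=B(a,b)-B(a,z)B(z,b)/B(z,z).
\]
Apply \eqref{alt} to $B'$.
\end{proof}

\subsection{Proof of part (a)}
For $\ell=1$, the inclusion follows from $2\tr(ab)=\tr((a+b)^2)-\tr(a^2)-\tr(b^2)$. Let $\ell\geq2$, and define a multilinear map $\varphi:R^{2\ell}\to C/D_\ell$ by
\[
\varphi(w_1,\dots,w_{2\ell})=\ell!\,d\big((w_1,\dots,w_\ell),(w_{\ell+1},\dots,w_{2\ell})\big)+D_\ell .
\]
By Lemma \ref{polar}, $\varphi$ vanishes whenever two arguments agree, so it is alternating.

Fix $w$ and $a\in R$. Let $\alpha_i$ and $\beta_i$ be the values of $\varphi$ obtained by replacing $w_i$ with $w_ia$ and with $aw_i$, respectively. The coefficient of $\varepsilon$ in
\[
\det\big[\tr(w_iw_{\ell+j})+\varepsilon\tr(w_iaw_{\ell+j})\big]_{i,j=1}^\ell
\]
can be computed by rows or by columns. This gives $\sum_{i\leq\ell}\alpha_i=\sum_{i>\ell}\beta_i$. Since $\varphi$ is alternating, permuting the $w_i$ gives $\sum_{i\in I}\alpha_i=\sum_{i\notin I}\beta_i$ for every $\ell$-element subset $I$ of $[1,2\ell]$. Therefore
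\[
\sum_{i\in I}(\alpha_i+\beta_i)=\sum_{i=1}^{2\ell}\beta_i
\]
is independent of $I$, and so $\alpha_i+\beta_i$ is independent of $i$. In other words, with $w\circ a=wa+aw$, the value $\varphi(\dots,w_i\circ a,\dots)$ does not depend on $i$. Using this twice, we get
\[
4\varphi(a,b,c,\dots)=\varphi(1\circ a,1\circ b,c,\dots)=\varphi(1,1,(c\circ a)\circ b,\dots)=0 .
\]
Hence $4\cdot\ell!\cdot MD_\ell\subseteq D_\ell$.

Now suppose that $2$ is a unit. By the valuative criterion for integral closure \cite[Proposition 1.1.5 and Theorem 6.8.3]{HS}, it suffices to show that $d(y,y')\in D_\ell\OO$ for every homomorphism from $C$ to a valuation ring $\OO$. Equip $\OO^{2\ell}$ with the form given by the Gram matrix of the $2\ell$ elements $y_i,y'_i$. Any quadratic form $f$ satisfies
\[
f\Big(\sum\lambda_ie_i\Big)=\sum\lambda_i^2f(e_i)+\sum_{i<j}\lambda_i\lambda_j\big(f(e_i+e_j)-f(e_i)-f(e_j)\big).
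\]
A Gram determinant is quadratic in each argument. Applying this formula to one argument at a time shows that the Gram determinant of any $\ell$ vectors of $\OO^{2\ell}$ lies in $D_\ell\OO$.

Since $2$ is a unit, the ideal of values of a symmetric bilinear form on a finite free $\OO$-module is generated by some $B(e,e)$ with $e$ part of a basis. Splitting off such vectors in turn, we diagonalize our form, with entries $\lambda_1\mid\lambda_2\mid\cdots$. Every minor of size $\ell$ is then a multiple of the Gram determinant $\lambda_1\cdots\lambda_\ell$. \qed

\subsection{Proof of part (b)}
We use two standard facts \cite[\S\S13.5--13.7]{McR}. First, there is a multilinear polynomial $g$ over $\mathbb Z$, alternating in its first $n^2$ variables, which is central and not identically zero on $M_n(F)$ for every field $F$. Second, by the Artin--Procesi theorem, a prime ring of PI degree $n$ is Azumaya if the values of $g$ generate its unit ideal.

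Let $\pp\in\Az(R)$. Then $R_\pp$ has a $Z_\pp$-basis $y$ in $R$, and $d(y)$ is a unit of $Z_\pp$. Clearing its denominator gives an element of $D_{n^2}(R)\cap Z$ outside $\pp$.

Conversely, suppose that $MD_{n^2}(R)\cap Z\not\subseteq\pp$. Replacing $R$ by $R_\pp$, we may assume that $1\in MD_{n^2}(R)$, and we must prove that $R$ is Azumaya. Consider the subrings
\[
C_0=Z[\trd(a)\trd(b):a,b\in R]\ \subseteq\ C=Z[\trd(a):a\in R]
\]
of $Q$. The squares of the generators of $C$ lie in $C_0$, so $C$ is integral over $C_0$.

Let $I$ be the additive group generated by the values of $g$ on $R$. It is an ideal of $Z$. For $a,b\in R$, the operator $x\mapsto axb$ on the $n^2$-dimensional space $A$ has trace $\trd(a)\trd(b)$. As $g$ is alternating in $x_1,\dots,x_{n^2}$,
\[
\trd(a)\trd(b)\,g(x_1,x_2,\dots)=\sum_{i=1}^{n^2}g(x_1,\dots,ax_ib,\dots).
\]
So $I$ is also an ideal of $C_0$.

Suppose that $I\neq C_0$. By lying over, $I$ is contained in a maximal ideal $\nn$ of $C$. Since $1\in MD_{n^2}(R)$, some $d(y,y')$ with $y,y'\in R^{n^2}$ lies outside $\nn$. By Lemma \ref{unit}, $S=RC_\nn$ is Azumaya of rank $n^2$ over $C_\nn$. Hence $S/\nn S$ is central simple of degree $n$, and $g$ does not vanish on it. But it is spanned over $C/\nn$ by the image of $R$, and $g$ is multilinear. This contradicts $I\subseteq\nn$. Thus $1\in I$, and $R$ is Azumaya. \qed

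\subsection{Proof of part (c)}
We first extend parts (a) and (d) of the Main Theorem of \cite{BY} to an arbitrary center, without assuming $R=T(R)$.

\begin{proposition}\label{rank}
Let $R$ be prime and finite over $Z$. Suppose that the trace $\tr:R\to Z$ induces the functional $\sum_Vs(V)\tr_V$ on $R(\pp)$, and put $r=\sum_{s(V)\neq0}(\dim V)^2$. Then
\[
D_\ell(R/Z,\tr)\subseteq\pp\iff MD_\ell(R/Z,\tr)\subseteq\pp\iff r<\ell .
\]
Moreover, $r\geq n^2$ if and only if $\pp\in\Az(R)$ and $\tr(R)\not\subseteq\pp$.
\end{proposition}

\begin{proof}
The trace form on $R(\pp)$ factors through $\prod_V\End(V)$ and has rank $r$. So does the form on $R\otimes_Z\kappa$ have rank $r$, where $\kappa$ is the residue field of $\pp$. Hence $MD_\ell\subseteq\pp$ if $r<\ell$.

Suppose that $r\geq\ell$. The form is not alternating, because $\tr(e^2)=s(V)$ for a rank one idempotent $e\in\End(V)$. A symmetric form over a field which is not alternating has an orthogonal basis, even in characteristic $2$ \cite{Al}. So some $\ell$ vectors of $R\otimes_Z\kappa$ have nonzero Gram determinant. After scaling they come from $R$, and $D_\ell\not\subseteq\pp$.

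If $\pp\in\Az(R)$, then $R(\pp)\cong M_n(\Omega)$, so $r=n^2$ unless $\tr(R)\subseteq\pp$. Conversely, let $r\geq n^2$. Clearly $\tr(R)\not\subseteq\pp$. By Lemma \ref{unit}, $R_\pp$ is free of rank $n^2$. Then $\dim R(\pp)=n^2\leq r\leq\Sd(\pp)$, so $R(\pp)$ is semisimple. A finite algebra over a local ring is separable if its closed fiber is, and a central separable algebra is Azumaya \cite[Theorems II.7.1 and II.3.4]{DI}. Thus $\pp\in\Az(R)$.
\end{proof}

Now let $n$ be a unit, and fix $\pp$. By \eqref{q}, $\tr=q\,\trd$ with $q=\tr(1)/n\in Z$. Proposition \ref{rep}(a) gives
\[
\pi(\tr(a))=\pi(q)\sum_Vk(V)\tr_V(a)\qquad(a\in R).
\]
So $\tr$ is almost representation theoretic at $\pp$, with $s(V)=\pi(q)k(V)$. The same formula shows that $\tr(R)\subseteq\pp$ if and only if $\tr(1)\in\pp$. The first display of part (c) now follows from Proposition \ref{rank}.

Suppose that $n!$ is a unit. If $\tr(1)\in\pp$, then $r=0$. Otherwise $q$ is a unit of $Z_\pp$, so $\trd(R)\subseteq Z_\pp$, and Newton's identities give $c_i(R)\subseteq Z_\pp$ for all $i$. By Proposition \ref{rep}(b), $1\leq k(V)\leq n$ for all $V$. Hence no $s(V)$ vanishes, and $r=\Sd(\pp)$. This proves the second display. \qed

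\subsection{Proof of part (d)}
Fix $\pp$, and let $v_1,\dots,v_g$ generate $R$ over $Z$, with $g\geq\ell$. By Proposition \ref{rep}(a), after reduction modulo $\pp$ and any specialization of $x$ in $\Omega$, the forms in \eqref{res} may be computed in the representation $\rho$.

Suppose that $\Sd(\pp)<\ell$. For any $y,y'\in R(\pp)^\ell$ there is a nonzero $\lambda\in\Omega^\ell$ with $y(\lambda)\in J(R(\pp))$. All the elements $y(\lambda)y'_j$ are nilpotent, so $\lambda$ is a common zero of the forms. Thus \eqref{res} vanishes at every $x\in\Omega$, and $RD_\ell(R)\subseteq\pp$.

Suppose that $\Sd(\pp)\geq\ell$. Choose $y_1,\dots,y_\ell\in R(\pp)$ lifting distinct matrix units of $\prod_V\End(V)$, the $j$th one lying in $\End(V_j)$. Let $y'_j$ lift the transposed matrix unit. Then $y(t)y'_j$ acts on $V_j$ with rank at most one and trace $t_j$, and acts by zero on the other simple modules. With $i_j=k(V_j)\geq 1$, we get
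\[
c_{i_j}\big(\rho(y(t)y'_j)\big)=t_j^{i_j}.
\]
These forms have no common nontrivial zero. Now take the $y_a$ and $y'_a$ in \eqref{res} to be linear combinations of the $v_b$ with indeterminate coefficients. We have shown that the resulting polynomial over $Z$ is nonzero modulo $\pp$. It remains so when the indeterminates are replaced by sufficiently rapidly increasing powers of $x$. Hence $RD_\ell(R)\not\subseteq\pp$.

Finally, let $n!$ be a unit. For $a=y(t)y'_j$, Newton's identity reads
\[
c_i(a)=\trd(y(t)w),\qquad w=\frac1i\,y'_j\sum_{e=1}^i(-1)^{e-1}c_{i-e}(a)a^{e-1}\in R[x,t].
\]
So the forms in \eqref{res} can be written as $\sum_bh_{jb}L_b$, where $L_b=\trd(y(t)v_b)$ and $h_{jb}$ is a form of degree $i_j-1$ over $Z[x]$.

Treat the coefficients of the $L_b$ and of the $h_{jb}$ as indeterminates over $\mathbb Z$. The maximal minors of the $\ell\times g$ coefficient matrix of the $L_b$ generate a prime ideal \cite[Theorem 2.11]{BV}. Over its residue field the $L_b$ have a common nontrivial zero, so the resultant belongs to this ideal. On specializing, the minors become the elements $d(y,(v_{b_1},\dots,v_{b_\ell}))$ of $MD_\ell(R)[x]$. Therefore $RD_\ell(R)\subseteq MD_\ell(R)$. \qed

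\subsection{The extremal orders}\label{ss-model}
Fix a type $(k_1,m_1),\dots,(k_s,m_s)$, and define $r,r',\nu_\ell$ from it as in part (e). Divide $[1,n]$ into consecutive blocks, of which $k_i$ have label $i$ and size $m_i$, arranged in any order. For $\OO=\KK[t]$ or $\KK[[t]]$, let $\Gamma(\OO)\subseteq M_n(\OO)$ be the ring of matrices which, modulo $t$, are block upper triangular and have equal diagonal blocks wherever the labels agree.

\begin{lemma}\label{model}
For $\OO=\KK[[t]]$ and $\ell\leq n^2$, we have $MD_\ell(\Gamma(\OO))=t^{\nu_\ell}\OO$.
\end{lemma}

\begin{proof}
We find the elementary divisors of the trace form from an orthogonal decomposition. Each position $(a,b)$ above the diagonal blocks gives a summand with basis $e_{ab},te_{ba}$, whose divisors are $t,t$. The diagonal blocks with label $i$ give the summand $M_{m_i}(\OO)\otimes L_{k_i}$, where
\[
L_k=\OO(1,\dots,1)+t\OO^k
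\]
carries the standard dot product. The divisors of this summand are those of $L_{k_i}$, each repeated $m_i^2$ times.

In the basis $(1,\dots,1),te_2,\dots,te_k$, the Gram matrix $G$ of $L_k$ has corner entry $k$. The other entries of its first row and column are $t$, and the remaining block is $t^2$ times the identity. Its determinant is $t^{2k-2}$.

If $k\neq0$ in $\KK$, the Schur complement of the corner is divisible by $t^2$. By the determinant, the divisors are $1,t^2,\dots,t^2$. If $k=0$ in $\KK$, then $t$ divides $G$, and $G/t$ has rank $2$ modulo $t$. By the determinant, the divisors are $t,t,t^2,\dots,t^2$.

In total, $1$ occurs $r$ times, $t^2$ occurs $r'$ times, and the other divisors equal $t$. The product of the first $\ell$ divisors is $t^{\nu_\ell}$.
\end{proof}

\subsection{Proof of part (e)}
Modulo $\mm$, the reduced trace is $\sum k(V)\tr_V$, so its form has rank $r$. After row operations over $\KK$, any matrix $[\trd(y_iy'_j)]$ has at least $(\ell-r)_+$ rows with entries in $\mm$. This proves the first bound.

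Let $Z_\mm$ be regular, and let $0\neq f\in MD_\ell(R)$, so that $\ell\leq n^2$. Choose a $Q$-basis $y$ of $A$ in $R$, and put $\delta=d(y)\neq0$. Identify the completion of $Z_\mm$ with $\KK[[t_1,\dots,t_e]]$. Choose $\lambda\in\KK^e$ at which the lowest degree forms of $f$ and $\delta$ do not vanish. The substitution $t_i\mapsto\lambda_it$ defines $\gamma:Z\to\OO=\KK[[t]]$. We have $\gamma(\delta)\neq0$, and the $t$-adic order of $\gamma(f)$ equals the $\mm$-adic order of $f$.

By Lemma \ref{unit}, $R[\delta^{-1}]$ is Azumaya. Hence $R\otimes_\gamma\KK((t))$ is central simple of degree $n$. It is split, since $\KK((t))$ has trivial Brauer group \cite[Chapter X, \S7]{Se}. Reduced characteristic polynomials of Azumaya algebras commute with base change. So we obtain $\theta:R\to M_n(\KK((t)))$ with $c_i(\theta(a))=\gamma(c_i(a))$ for all $a\in R$.

As in Proposition \ref{rep}(a), we may conjugate $\theta$ into $M_n(\OO)$. By Proposition \ref{rep}(b), its reduction modulo $t$ contains each $V$ exactly $k(V)$ times. Choose a basis of the reduction adapted to a composition series, in such a way that isomorphic factors are given by the same matrices. Then $\theta(R)\subseteq\Gamma(\OO)$ for some ordering of the blocks. By Lemma \ref{model}, $t^{\nu_\ell}$ divides $\gamma(f)$. Thus $f\in\mm^{\nu_\ell}Z_\mm\cap Z=\mm^{\nu_\ell}$. \qed

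\subsection{Further remarks}
(1) The top exponent
\[
\nu_{n^2}=n^2+\sum_V(k(V)-2)(\dim V)^2
\]
does not depend on the characteristic. At a non-Azumaya point we have $\Sd(\mm)\leq(n-1)^2+1$, so $\nu_{n^2}\geq2n-2$. Under (H), therefore, a point at which $MD_{n^2}(R)$ vanishes to positive order less than $2n-2$ is singular. Unlike the results of \cite[\S5]{BY}, this test involves no homological hypothesis.

(2) Formanek \cite{F} proved that $M_n(\mathbb Q)$ has a nonvanishing multilinear central polynomial in two sets of $n^2$ variables, alternating in each set. Such a polynomial evaluates to a nonzero rational multiple of $d(y,y')$. So $MD_{n^2}(R)\subseteq Z$ for every prime PI algebra over $\mathbb Q$, and the intersections with $Z$ in part (b) can then be omitted. We do not know whether they can be omitted in every characteristic.

\section{Sharpness of the main result}

This section proves Theorem \ref{sharp}.

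\subsection{Unequal discriminant ideals}
Outside the cases listed in (i), equality follows from part (a) of the Main Theorem, except when $p=2$, $\ell=1$ and $n$ is odd. In that case both ideals contain $\trd(1)=1$.

For the converse, let $Z$ be the polynomial algebra on the entries of generic $n\times n$ matrices $x_1,\dots,x_{2\ell}$, and let $\mm$ be the ideal generated by these entries. Put
\[
R=Z\cdot1+\sum_iZx_i+M_n(\mm^2).
\]
This is a graded subring of $M_n(Z)$ containing a nonzero ideal of $M_n(Z)$. So it is prime of PI degree $n$ with center $Z$, and it satisfies (H).

If $p=2$, $\ell=1$ and $n$ is even, then $D_1(R)$ is generated by the elements $\trd(y^2)=\trd(y)^2\in\mm^2$. It does not contain $\trd(x_1)\in MD_1(R)$. Here even the integral closures differ.

From now on let $0<p\leq\ell\leq n^2$, and put $j=\ell-1$. Let $W$ be the $\KK$-span of the $x_i$. For $j$-tuples $u,u'$ of matrices write
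\[
b(u,u')=d\big((1,u),(1,u')\big).
\]
Every element of $R$ has the form $\alpha+\beta+u$ modulo $M_n(\mm^2)$, where $\alpha\in\KK$, $\beta\in Z$ is a linear form, and $u\in W$. Given $y\in R^\ell$, a change by $SL_\ell(\KK)$ removes the constant terms of $y_2,\dots,y_\ell$. Hence $d(y)\in\mm^{2j}$, and its component of degree $2j$ is a scalar multiple of $b(u,u)$ for some $u\in W^j$. It therefore suffices to find $v,v'\in W^j$ with
\begin{equation}\label{goal}
b(v,v')\notin\operatorname{span}_\KK\{b(u,u)\mid u\in W^j\}.
\end{equation}
We shall use that the trace form of $M_n(\KK)$ is nondegenerate on $\KK1$ or on $\KK1+\KK e_{11}$, since the Gram determinants are $n$ and $n-1$.

\smallskip
\noindent\emph{The case $p=2$.} In the determinant of a symmetric matrix, only the terms indexed by involutions and the identity survive. The diagonal entries $\trd(a^2)$ are squares. So every element of the span in \eqref{goal} is a square in $Z$.

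Take $v=(x_1,\dots,x_j)$ and $v'=(x_{j+1},\dots,x_{2j})$. Consider the Gram matrix of a basis of $M_n(\KK)$ beginning with $1,e_{11}$. It is invertible, and has a nonzero leading minor of size $1$ or $2$. This minor can be enlarged to a nonzero minor of size $\ell$, so $b(v,v')\neq0$. Being linear in $x_1$, the polynomial $b(v,v')$ is not a square.

\smallskip
\noindent\emph{The case $p$ odd.} Put $h=p-1\leq j$, and take
\[
v=(x_1,\dots,x_h,x_{2h+1},\dots,x_{h+j}),\qquad v'=(x_{h+1},\dots,x_{2h},x_{2h+1},\dots,x_{h+j}).
\]
By adjoining orthogonal vectors to the nondegenerate subspace above, we find a $j$-tuple $e$ in $M_n(\KK)$ with $b(e,e)\neq0$. Specialize $x_1,\dots,x_{2h}$ to generic vectors $\xi_1,\dots,\xi_{2h}$ of $\KK^h=\operatorname{span}(e_1,\dots,e_h)$. Send $x_{2h+i}$ to $e_{h+i}$ for $1\leq i\leq j-h$, and the remaining $x_i$ to $0$. For an $h$-element subset $I\subseteq[1,2h]$, let $[I]$ be the determinant of the $\xi_i$ with $i\in I$. Then $b(v,v')$ becomes a nonzero multiple of $[I_0][I_0^c]$, where $I_0=\{1,\dots,h\}$.

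Given $u\in W^j$, a change by $SL_j(\KK)$ ensures that $u_1,\dots,u_h$ do not involve $x_{2h+1},\dots,x_{h+j}$. The coordinate matrix of the specialized tuple is then block triangular. By the Cauchy--Binet formula, $b(u,u)$ becomes a scalar multiple of $(\sum_IU_I[I])^2$, where the $U_I$ are the maximal minors of an $h\times2h$ matrix $U$ over $\KK$.

For a polynomial $F$ in the $\xi_i$, let $F^\flat$ be its component of degree one in each $\xi_i$, and put
\[
\Lambda(F)=\sum_{\tau\in S_h}\sgn(\tau)\,F^\flat(e_1,\dots,e_h,e_{\tau(1)},\dots,e_{\tau(h)}).
\]
Let $\epsilon(I)$ be the sign of the shuffle $(I,I^c)$. We claim that
\begin{equation}\label{sign}
\Lambda([I][I^c])=h!\,\epsilon(I)\quad\text{in }\KK.
\end{equation}
(This makes explicit a known homomorphism from the Specht module of shape $(2^{p-1})$ to the sign representation; compare \cite[\S24]{Ja}.)

Let $T=I_0\setminus I$ have $s$ elements. Let $\omega$ be a product of $s$ disjoint transpositions exchanging $T$ with $I\setminus I_0$. Then
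\[
F:=\det(\xi_{\omega(1)},\dots,\xi_{\omega(h)})\det(\xi_{\omega(h+1)},\dots,\xi_{\omega(2h)})=(-1)^s\epsilon(I)[I][I^c].
\]
A permutation $\tau$ contributes to $\Lambda(F)$ exactly when $\tau':i\mapsto\tau(\omega(i)-h)$ maps $T$ onto $T$. The two determinants are then $\sgn(\tau')$ and $\sgn(\tau')\sgn(\tau)$, so the contribution is $1$. Hence $\Lambda(F)=s!(h-s)!$. This equals $(-1)^sh!$ in $\KK$, because $\binom{p-1}s\equiv(-1)^s\pmod p$. So \eqref{sign} holds.

By \eqref{sign} and Laplace expansion,
\[
\Lambda\Big(\big(\textstyle\sum_IU_I[I]\big)^2\Big)=h!\sum_I\epsilon(I)U_IU_{I^c}=h!\det\begin{pmatrix}U\\U\end{pmatrix}=0,
\]
whereas $\Lambda([I_0][I_0^c])=h!\neq0$. This proves \eqref{goal}, and with it part (i).

\subsection{A trace which misses the non-Azumaya locus}
Let $p$ divide $n$. Let $H$ be the enveloping algebra of the Heisenberg Lie algebra, with generators $x,y$ and central element $z=[x,y]$. It is a domain of PI degree $p$. It is free over its center $Z=\KK[x^p,y^p,z]$, with basis $x^iy^j$ for $0\leq i,j<p$.

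Let $\tau:H\to Z$ take the coefficient of $x^{p-1}y^{p-1}$. This is a Frobenius form of a familiar kind; compare \cite{BGS}. On the basis, $[x,-]$ and $[y,-]$ act as $z\,\partial/\partial y$ and $-z\,\partial/\partial x$. So $\tau$ kills $[x,H]$ and $[y,H]$. The identity $[ab,c]=[a,bc]+[b,ca]$ now shows that $\tau$ is a trace.

Grade $H$ by $\deg x=\deg y=1$. The Gram determinant of the basis is homogeneous of degree
\[
2\sum_{i,j}(i+j)-p^2(2p-2)=0 .
\]
Modulo $(x^p,y^p,z)$ the Gram matrix is a permutation matrix, so the determinant is a nonzero constant.

Put $R=M_{n/p}(H)$ and $\tr([a_{ij}])=\sum\tau(a_{ii})$. The trace form is a tensor product of unimodular forms, so $D_{n^2}(R/Z,\tr)=Z$. But $H/zH$ is commutative, so the simple $R$-modules killed by $z$ have dimension $n/p$. Thus $R$ is not Azumaya, which proves part (ii).

\subsection{Orders of vanishing}
Fix a type. The algebra $\Gamma(\KK[t])$ of \S\ref{ss-model} satisfies (H) and has center $\KK[t]$. By Proposition \ref{rep}(b), it has the given type at $\mm=(t)$. By Lemma \ref{model}, its ideal $MD_\ell$ vanishes there to order exactly $\nu_\ell$. This proves the second half of (iii).

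For the first half, embed $S=\prod_iM_{m_i}(\KK)$ block diagonally in $M_n(\KK)$, with multiplicities $k_i$. The trace form on $S$ has rank $r$. Since $S\otimes S^{\mathrm{op}}$ is semisimple, we can write $S^\perp=(S\cap S^\perp)\oplus U$ as $S$-bimodules. Put
\[
R=S+tU+t^2M_n(\KK[t]).
\]
As $1\notin U$, the center of $R$ is $Z=\KK[t^2,t^3]$. For $s\in S$ and $u\in U$, the coefficient of $t$ in $c_i(s+tu+\cdots)$ is the trace of $f(s)u$ for a polynomial $f$, and so is zero. Hence $R$ satisfies (H). By Proposition \ref{rep}(b), it has the given type at $\mm=t^2\KK[t]$.

Let $U'$ be a vector space complement of $S\oplus U$ in $M_n(\KK)$. Then $\dim U'=\dim S-r$ and $\dim U=n^2-2\dim S+r$. Over $\OO=\KK[[t]]$, the lattice
\[
R\OO=S\OO\oplus tU\OO\oplus t^2U'\OO
\]
has colength $\dim U+2\dim U'=n^2-r$ in $M_n(\OO)$. So its Gram determinant has order $2(n^2-r)$. Exactly $r$ elementary divisors are units, and the others are divisible by $t^2$ because $MD_{r+1}(R)\subseteq\mm$. They must therefore all equal $t^2$. Thus $MD_\ell(R)\OO=t^{2(\ell-r)_+}\OO$ for $\ell\leq n^2$, and (iii) follows.

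\subsection{The lower zero sets}
Let $0<p\leq n$. Take $R=\Gamma(\KK[t])$ of type $(p,1),(1,n-p)$, omitting the second pair if $p=n$. At $\mm=(t)$ we have $r=\Sd(\mm)-1$. So $MD_\ell(R)\subseteq\mm$ for $\ell=\Sd(\mm)$, which proves (iv).

Finally, choose distinct $\alpha_1,\dots,\alpha_4\in\KK$ and put $f=\prod_i(t-\alpha_i)$. Let $R\subseteq M_2(\KK[t])$ consist of the matrices whose values at the $\alpha_i$ are diagonal and have a common $(1,1)$ entry. This algebra is prime, affine and finite over its center $Z=\KK+\mm$, where $\mm=f\KK[t]$. The ideal $N=fM_2(\KK[t])$ satisfies $N^2\subseteq\mm R\subseteq N$ and $R/N\cong\KK^5$. So $\Sd(\mm)=5$. At every other prime $R$ is Azumaya, and $\Sd=4$. Hence $\{\Sd<5\}=\Spec Z\setminus\{\mm\}$ is not closed. This proves (v). \qed

\end{document}
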